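\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\hilbert}{{\mathcal H}}
\newcommand{\cub}[2]{\left(\frac{#1}{#2}\right)_{3}}
\newcommand{\sext}[2]{\left(\frac{#1}{#2}\right)_{6}}
\DeclareMathOperator*{\Res}{Res}

\begin{document}

\title[Gauss sums and the zeros of zeta]{The Lindel\"of hypothesis for Gauss sums,
the zeros of zeta, and the natural Beurling approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We expand the reciprocal of a ray class $L$-function of $\Q(\sqrt{-3})$ in Kubota's
Dirichlet series of sextic Gauss sums. These series are holomorphic for $\Re s>1/2$, so
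upper bounds for them yield zero-free half-planes. In particular, the Lindel\"of
hypothesis for Kubota's series implies that neither $\zeta(s)$ nor any Dirichlet
$L$-function vanishes for $\Re s>3/4$, and that the natural approximation in the
Nyman--Beurling criterion converges in $L_p$ for $1<p<4/3$. We also prove,
unconditionally, that no subsequence of the natural approximation converges in $L_2$,
and that a subsequence of the Selberg approximation can converge only if all the
nontrivial zeros of $\zeta$ are simple and on the critical line.
\end{abstract}

\maketitle

\section{Introduction}

Write $\rho_a(x)$ for the fractional part of $1/(ax)$, $\chi$ for the indicator of
$(0,1]$, and $\mu$ for the M\"obius function. Let $\hilbert=L_2(0,\infty)$ and
$s=\sigma+i\tau$. B\'aez-Duarte \cite{BD} proved that the Riemann hypothesis holds
exactly when $\chi$ is a limit in $\hilbert$ of linear combinations of
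$\rho_1,\rho_2,\dots$. The first candidate is the \textit{natural approximation}
$$
F_n:=\sum_{a\le n}\mu(a)\rho_a,
$$
which tends pointwise to $-\chi$. After a Mellin transform the problem becomes that of
approximating $1/\zeta(s)$, inside the critical strip, by functions known to be
holomorphic there. For $F_n$ these are the partial sums of $\sum\mu(a)a^{-s}$. We shall
expand $1/\zeta$ instead in Fourier coefficients of Eisenstein series.

Let $K=\Q(\omega)$, where $\omega=e^{2\pi i/3}$, and let $N$ be the norm. An element of
$\Z[\omega]$ is \textit{primary} if it is $\equiv1\pmod 3$. Each ideal prime to $3$ has
exactly one primary generator, and sums over Eisenstein integers will run over primary
ones unless they are sums over residues. Put $e(z)=\exp(2\pi i(z+\bar z))$, and for
primary $n$ prime to $2$ define the normalized Gauss sums
$$
\gamma_j(n):=\frac1{\sqrt{Nn}}\sum_{x\bmod n}\sext{x}{n}^{j}e\left(\frac xn\right),
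\qquad 1\le j\le 5 .
$$
They have modulus $1$ when $n$ is squarefree, and vanish otherwise. Ray class characters
of $K$ will always be taken to a modulus divisible by $36$, and regarded as functions of
the primary generator. For such a character $\nu$ and primary $m$, \textit{Kubota's
series} is
\begin{equation}\label{kubota}
D(s,\nu,m):=\sum_n\gamma_1(n)\,\frac{\bar n}{|n|}\,\nu(n)\cub{n}{m}\frac1{(Nn)^{s}} .
\end{equation}
Apart from the terms having a factor in common with $m$, it is the Fourier coefficient
of index $m^4$ of an Eisenstein series on the sixfold cover of $GL_2$. It continues
holomorphically to $\sigma>1/2$, with polynomial growth in $\tau$ (\cite{kubota},
\cite{KP}); the factor $\bar n/|n|$ removes the pole that could otherwise occur at
$s=2/3$. By the \textit{Lindel\"of hypothesis for Gauss sums} we mean that for each $\nu$
and $\epsilon>0$ there is an $A$ such that
\begin{equation}\label{LH}
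D(s,\nu,m)\ll_{\nu,\epsilon}(Nm)^{\epsilon}(1+|\tau|)^A,
\qquad \sigma\ge\tfrac12+\epsilon .
\end{equation}
The same assertion for quadratic Gauss sums is the ordinary Lindel\"of hypothesis for
quadratic twists, in the conductor aspect. Our main result is the following.

\begin{theorem}\label{main}
The Lindel\"of hypothesis for Gauss sums implies that $\zeta(s)$, all Dirichlet
$L$-functions, and all ray class $L$-functions of $K$ have no zeros in the half-plane
$$
\Re s>\frac34 .
$$
\end{theorem}

Hypothesis (\ref{LH}) restricts only the size of holomorphic functions. It makes no
mention of zeros or of the M\"obius function. The classical result to compare it with is
that of Hal\'asz and Tur\'an \cite{HT}: under the Lindel\"of hypothesis, $\zeta$ has
$O(T^\epsilon)$ zeros up to height $T$ in $\sigma\ge3/4+\epsilon$. Theorem \ref{main}
reaches the same abscissa and leaves no exceptions. Unconditionally, OpenAI
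\cite{OAI1}, \cite{OAI2} has recently obtained the zero-free half-plane $\sigma>7/8$, and
Liu \cite{liu} and Xu and Sang \cite{XS} have lowered the boundary to $0.8748867$.

Theorem \ref{main} is the extreme case of a general relation between growth and zeros,
in which only an average bound is needed.

\begin{theorem}\label{quant}
Let $\sigma_0\ge1/2$ and $\kappa\ge0$. Suppose that for each $\nu$ there is an $A$ such
that
\begin{equation}\label{average}
\sum_{N(kd^2)\le M}|D(s,\nu,kd^3)|\ll_\nu M^{1+\kappa}(1+|\tau|)^A,
\qquad M\ge1,\ \ \sigma>\sigma_0,
\end{equation}
the sum being over pairs $k,d$ with $kd$ squarefree. Then the $L$-functions of Theorem
\ref{main} have no zeros in
$$
\Re s>\sigma_0+\frac14+\frac\kappa2 .
$$
\end{theorem}

Thus, with $\sigma_0$ close to $1/2$, any $\kappa\le0.249$ would go beyond the results
just quoted. We have not been able to prove (\ref{average}) in such a range, and we claim
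no new unconditional zero-free region.

The idea of attacking zeros by splitting $\mu(n)$ into a cubic and a sextic Gauss sum is
taken from \cite{OAI1}, \cite{OAI2}. In those papers the sextic factor is produced by
Poisson summation over a family of twists, whose other members must then be controlled.
Here we remove the \textit{cubic} factor, and no family of twisted M\"obius sums appears.
By a theorem of Patterson \cite{patterson}, $\overline{\gamma_2(n)}$ is the residue of a
Dirichlet series of conductor $Nn$. An approximate functional equation for that residue
writes it exactly as a combination of about $\sqrt{Nn}$ cubic characters, with
coefficients of total size about $(Nn)^{1/4}$. This accounts for the $1/4$ in Theorem
\ref{quant}. The same residue causes the bias in the cubic large sieve found by Dunn and
Radziwi{\l}{\l} \cite{DR}; see also \cite{DDH}.

In Section 3 we return to $F_n$. Under (\ref{LH}) it converges in $L_p$ for $1<p<4/3$. In
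$\hilbert$ it is known to diverge \cite{IUO}, and two possible remedies are recorded in
\cite{BD}. One is to pass to a subsequence. The other, studied by Conrey and Myerson
\cite{CM}, is the \textit{Selberg approximation}, the case $k=1$ of
$$
S_{n,k}:=\sum_{a\le n}\mu(a)\left(1-\frac{\log a}{\log n}\right)^k\rho_a .
$$
Our last theorem rules out the first and shows what the second would require.

\begin{theorem}\label{subseq}
Let $k\ge0$ be an integer. If $\liminf_{n}\|S_{n,k}+\chi\|_\hilbert=0$, then the Riemann
hypothesis holds and every nontrivial zero of $\zeta$ has multiplicity at most $k$. In
particular, no subsequence of $F_n=S_{n,0}$ converges in $\hilbert$.
\end{theorem}

In the other direction, Bettin, Conrey and Farmer \cite{BCF} showed that
$S_{n,1}\to-\chi$ if the Riemann hypothesis holds and the sum of $|\zeta'|^{-2}$ over the
zeros up to height $T$ is $O(T^{3/2-\delta})$. Their assumption includes the simplicity
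of the zeros, which by Theorem \ref{subseq} cannot be dropped.

\section{The Proof}

\subsection{Four lemmas on Gauss sums}
For primary $m$ put
$$
g(n,m):=\sum_{x\bmod m}\cub{x}{m}e\left(\frac{nx}{m}\right),
$$
so that $g(1,n)=\gamma_2(n)\sqrt{Nn}$. We use cubic reciprocity and the elementary rules
\begin{align}
g(rn,m)&=\overline{\cub{r}{m}}\,g(n,m), &&(r,m)=1,\label{rule1}\\
g(n,m_1m_2)&=\cub{m_1}{m_2}^{2}g(n,m_1)\,g(n,m_2), &&(m_1,m_2)=1.\label{rule2}
\end{align}
Throughout this subsection $n$ is primary, squarefree and prime to $2$. The first lemma
is the identity on which \cite{OAI2} rests. We recall its proof.

\begin{lemma}\label{jacobi}
There is a function $G(n)$ of modulus $1$, depending only on $n\bmod 36$, such that
$$
\mu(n)\,\overline{\gamma_2(n)}=\gamma_1(n)\,\frac{\bar n}{|n|}\,G(n).
$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem $\gamma_j(n)$ is a product of normalized Gauss sums over
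the residue fields of the primes dividing $n$, with additive characters that do not depend
on $j$. The Hasse--Davenport duplication formula, applied in each field, gives
$$
\gamma_1(n)\gamma_4(n)=\overline{\sext{4}{n}}\,\gamma_2(n)\gamma_3(n).
$$
We have $\gamma_4=\overline{\gamma_2}$, and $\gamma_2(n)^3=\mu(n)n/|n|$ (see \cite{HB}).
Hence the lemma holds with $G(n)=\cub{2}{n}\overline{\gamma_3(n)}$. The first factor
depends only on $n\bmod 2$, by cubic reciprocity. The second is a quadratic Gauss sum,
which depends only on $n\bmod 12$, by Hecke's reciprocity formula
(\cite{hecke}, Chapter VIII).
\end{proof}

\begin{lemma}\label{support}
We have $g(n,m)=0$ unless $m=kd^2$, where $d\mid n$ and $k$ is squarefree and prime to
$n$. In that case, with $n=dr$,
$$
\overline{\gamma_2(n)\,g(n,m)}
=\varepsilon(k,d)\,(Nk)^{1/2}(Nd)^{3/2}\;\overline{\gamma_2(r)}\cub{r}{kd^3},
$$
where $\varepsilon(k,d)$ has modulus $1$ and does not depend on $r$.
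\end{lemma}

\begin{proof}
Let $p$ be prime and $j\ge1$. If $p\nmid n$, then $g(n,p^j)$ vanishes unless $j=1$, when
its modulus is $(Np)^{1/2}$. If $p\mid n$, it vanishes unless $j=2$, when its modulus is
$(Np)^{3/2}$. With (\ref{rule2}) this proves the first assertion, and shows that
$|g(d,m)|=(Nk)^{1/2}(Nd)^{3/2}$. Since $(r,m)=1$, the rules (\ref{rule1}) and
(\ref{rule2}) give
$$
g(dr,m)=\overline{\cub{r}{kd^2}}\,g(d,m),\qquad
\gamma_2(dr)=\cub{r}{d^2}\gamma_2(d)\gamma_2(r).
$$
Multiply these, conjugate, and note that $\cub{r}{d^3}=1$.
\end{proof}

Next we quote what is needed about the \textit{cubic} series of Kubota. Let $b$ run over
the nine primary classes modulo $9$. For $\Re z>1/2$ put
\begin{align*}
\psi_b(n,z)&:=\sum_{m\equiv b\ (9)}\frac{g(n,m)}{(Nm)^{1+z}},\\
\Lambda_b(n,z)&:=(Nn)^{z/2}\,\Omega(z)\,\psi_b(n,z),
\end{align*}
where
$\Omega(z):=(2\pi)^{-2z}\Gamma(z+\frac13)\Gamma(z+\frac23)\zeta_K(3z+1)$.
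By Lemma \ref{support} the series converge absolutely there, and the sum of the moduli of
their terms is bounded independently of $n$.

\begin{lemma}[Kubota, Patterson, Brubaker--Bump]\label{quoted}
The function
$$
\Lambda(n,z):=(1-3^{-1-3z})\sum_b\Lambda_b(n,z)
$$
has the following properties.

{\rm(i)} It continues to the whole plane, with at most simple poles at $z=\pm1/3$ and no
other singularities. Away from these it is bounded in vertical strips.

{\rm(ii)} There are Laurent polynomials $P_{n,b}$, depending on $n$ only through
$n\bmod 9$, such that
$$
\Lambda(n,-z)=\sum_bP_{n,b}(3^{z})\,\Lambda_b(n,z).
$$

{\rm(iii)} For an absolute constant $C\ne0$,
$$
\Res_{z=1/3}\Lambda(n,z)=C\,\overline{\gamma_2(n)} .
$$
\end{lemma}

Parts (i) and (ii) are contained in Theorem 1 of \cite{BB}, restated as Proposition 5.1
of \cite{CG}; for our field they go back to \cite{patterson}, Theorem 6.1. One takes cubic
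symbols and $S=\{\infty,\sqrt{-3}\}$, and the variable of \cite{CG} is $1+z$. The weights
$\Psi$ of those papers become the functions of $m\bmod 9$, and the class of $n$ modulo
local cubes at $S$ is determined by $n\bmod 9$. Part (iii) is Patterson's evaluation
$$
\Res_{z=1/3}\sum_b\psi_b(n,z)=c_0\,\overline{\gamma_2(n)}\,(Nn)^{-1/6},\qquad c_0\neq0
$$
(\cite{patterson}; see also \cite{HBP}, \cite{HB}). The power of $Nn$ is cancelled by the
factor $(Nn)^{z/2}$.

We can now express a cubic Gauss sum through cubic characters.

\begin{lemma}\label{afe}
Let $c>1/2$. There are continuous functions $H_{n,m}(z)$ on the line $\Re z=c$, depending
only on $n,m\bmod 9$ and decaying faster than any power of $|z|$, such that
\begin{equation}\label{expansion}
\gamma_2(n)=\sum_m\frac{\overline{g(n,m)}}{Nm}\cdot\frac1{2\pi i}\int_{(c)}
H_{n,m}(z)\left(\frac{\sqrt{Nn}}{Nm}\right)^{z}dz .
\end{equation}
\end{lemma}

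\begin{proof}
Let $h(z)=(z+\frac13)e^{z^2}$. By Lemma \ref{quoted}(i) the only pole of
$h(z)\Lambda(n,z)$ is at $z=1/3$, and the product decays rapidly in $|\Re z|\le c$.
Integrate around this strip, and replace $z$ by $-z$ on its left edge. By (iii) and (ii),
\begin{align*}
C\,h(\tfrac13)\,\overline{\gamma_2(n)}
&=\frac1{2\pi i}\int_{(c)}\bigl(h(z)\Lambda(n,z)-h(-z)\Lambda(n,-z)\bigr)\,dz\\
&=\sum_b\frac1{2\pi i}\int_{(c)}J_{n,b}(z)\,(Nn)^{z/2}\,\psi_b(n,z)\,dz,
\end{align*}
where
$$
J_{n,b}(z)=\Omega(z)\bigl((1-3^{-1-3z})h(z)-P_{n,b}(3^z)h(-z)\bigr).
$$
Insert the absolutely convergent series for $\psi_b$, divide by $Ch(\frac13)$, and take
complex conjugates. This gives (\ref{expansion}), with $H_{n,m}(z)$ the conjugate of
$J_{n,m}(\bar z)/(Ch(\frac13))$.
\end{proof}

\subsection{Proof of Theorems \ref{main} and \ref{quant}}
Let $\eta$ be a ray class character modulo $q$, with $36\mid q$, and let
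$L(s,\eta)=\sum\eta(n)(Nn)^{-s}$. Here is the expansion announced in the introduction. It
involves no hypothesis.

\begin{proposition}\label{formula}
Let $c>1/2$. For $\sigma>1+c/2$,
\begin{equation}\label{reciprocal}
\frac1{L(s,\eta)}=\sum_{\nu\bmod q}\ \sum_{k,d}\ \frac1{2\pi i}\int_{(c)}
W_{\nu,k,d}(z)\,\frac{(Nd)^{\frac12-s+\frac z2}}{N(kd^2)^{\frac12+z}}\,
D\left(s-\frac z2,\nu,kd^3\right)dz .
\end{equation}
Here $kd$ is squarefree, the $W_{\nu,k,d}$ do not depend on $s$, and
$W_{\nu,k,d}(z)\ll_{B,c}|z|^{-B}$ for every $B$, uniformly in $\nu,k,d$.
\end{proposition}

\begin{proof}
Multiply (\ref{expansion}) by $\overline{\gamma_2(n)}\mu(n)\eta(n)(Nn)^{-s}$ and sum over
the squarefree $n$ prime to $q$. Since $|\gamma_2(n)|=1$, we get
$$
\frac1{L(s,\eta)}=\frac1{2\pi i}\int_{(c)}\sum_{n,m}H_{n,m}(z)\,
\frac{\mu(n)\eta(n)\,\overline{\gamma_2(n)g(n,m)}}{(Nn)^{w}(Nm)^{1+z}}\,dz,
\qquad w=s-\frac z2 .
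$$
As $\Re w>1$ and $c>1/2$, everything converges absolutely.

Write $m=kd^2$ and $n=dr$ as in Lemma \ref{support}, and apply Lemma \ref{jacobi} to
$r$. The double sum becomes
$$
\sum_{k,d}\varepsilon(k,d)\mu(d)\eta(d)\frac{(Nd)^{\frac12-w}}{N(kd^2)^{\frac12+z}}
\sum_{(r,q)=1}H_{dr,kd^2}(z)\,G(r)\eta(r)\,
\frac{\gamma_1(r)}{(Nr)^w}\,\frac{\bar r}{|r|}\cub{r}{kd^3}.
$$
The conditions that $r$ be squarefree and prime to $kd$ need not be written, because
$\gamma_1(r)$ and the cubic symbol enforce them.

For fixed $k,d,z$, the product $H_{dr,kd^2}(z)G(r)\eta(r)$ is a function on the group of
invertible primary classes $r\bmod q$, which is the ray class group modulo $q$. Expand it
in the characters $\nu$ of that group. Let $W_{\nu,k,d}(z)$ be the coefficient of $\nu$,
multiplied by $\varepsilon(k,d)\mu(d)\eta(d)$; it is $0$ if $(d,q)\ne1$. Its modulus is at
most the largest of the finitely many $|H_{n,m}(z)|$. The sum over $r$ that remains is
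$D(w,\nu,kd^3)$.
\end{proof}

Now assume (\ref{average}) and take any $c>\frac12+\kappa$. Let
$\sigma>\sigma_0+c/2$ and $\Re z=c$, so that $w=s-z/2$ satisfies
$\Re w>\sigma_0\ge1/2$. Then $|(Nd)^{1/2-w}|\le1$, and the pairs with $M\le N(kd^2)<2M$
contribute to (\ref{reciprocal}), in absolute value,
$$
\ll M^{-\frac12-c}\,M^{1+\kappa}\int_{(c)}|z|^{-B}(1+|\tau|+|z|)^A\,|dz|
\ll M^{\frac12+\kappa-c}(1+|\tau|)^A,
$$
once $B$ is large. The exponent of $M$ is negative. Summing over $M=1,2,4,\dots$ shows
that the right side of (\ref{reciprocal}) converges locally uniformly in
$\sigma>\sigma_0+c/2$. Each of its terms is holomorphic there. Hence $1/L(s,\eta)$ is
holomorphic in this half-plane, and $L(s,\eta)$ has no zero in it. Letting
$c\downarrow\frac12+\kappa$, we obtain
$$
L(s,\eta)\ne0,\qquad \sigma>\sigma_0+\frac14+\frac\kappa2 .
$$

Enlarging a modulus changes only finitely many Euler factors, none of which has a zero or
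pole in $\sigma>0$. So the conclusion holds for every ray class $L$-function of $K$. If
$\xi$ is a Dirichlet character and $\xi_{-3}$ is the quadratic character modulo $3$, then,
again up to finitely many Euler factors,
$$
L(s,\xi\circ N)=L(s,\xi)\,L(s,\xi\xi_{-3}).
$$
The last factor is holomorphic for $s\ne1$, and $L(s,\xi)$ does not vanish at $s=1$.
Therefore $L(s,\xi)$ has no zero in the half-plane either. The trivial character gives
$\zeta$. This proves Theorem \ref{quant}.

Finally, there are $O(M)$ pairs with $N(kd^2)\le M$, and each has
$N(kd^3)\le M^{3/2}$. So (\ref{LH}) implies (\ref{average}) with
$\sigma_0=\frac12+\epsilon$ and $\kappa=2\epsilon$. Theorem \ref{main} follows on letting
$\epsilon\downarrow0$. \qed

\section{A corollary and the approximating sequences}

\subsection{Convergence in $L_p$}
For a finite sum $f=\sum c_a\rho_a$ put $V(s)=\sum c_aa^{-s}$. The Mellin transform of
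$\rho_a$ is $-a^{-s}\zeta(s)/s$ in $0<\sigma<1$. For such $\sigma$, Plancherel's theorem
gives
\begin{equation}\label{plancherel}
\int_0^\infty|f(x)+\chi(x)|^2x^{2\sigma-1}dx
=\frac1{2\pi}\int_{-\infty}^\infty|1-\zeta(s)V(s)|^2\,\frac{d\tau}{|s|^2}.
\end{equation}
The passage from a zero-free half-plane to convergence in $L_p$ is due to Balazard and
Saias \cite{BS}. Combined with Theorem \ref{main} it gives the following.

\begin{corollary}
Assume the Lindel\"of hypothesis for Gauss sums, and let $1<p<4/3$. Then for some
$\delta>0$,
$$
\|F_n+\chi\|_{L_p(0,\infty)}\ll n^{-\delta}.
$$
\end{corollary}

\begin{proof}
Fix $\sigma\in(\frac34,1)$. Since $\zeta$ has no zeros to the right of $3/4$, Lemme 2 of
\cite{BS} gives
$$
\sum_{a\le n}\frac{\mu(a)}{a^s}=\frac1{\zeta(s)}
+O\bigl(n^{-(\sigma-3/4)/3}(1+|\tau|)^\epsilon\bigr).
$$
As $\zeta(s)\ll(1+|\tau|)^{1/4}$, the integral (\ref{plancherel}) for $f=F_n$ is bounded
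by a negative power of $n$. Now apply H\"older's inequality, using a value
$\sigma\in(\frac34,\frac1p)$ on $(0,1)$ and a value $\sigma\in(\frac1p,1)$ on
$(1,\infty)$. In each case the weight $x^{-(2\sigma-1)p/(2-p)}$ is integrable over the
interval concerned.
\end{proof}

\subsection{Proof of Theorem \ref{subseq}}
Let $n\to\infty$ through a sequence on which
$\delta_n:=\|S_{n,k}+\chi\|_\hilbert\to0$. The Riemann hypothesis follows from the
criterion in \cite{BD}. Let $s_0$ be a zero of $\zeta$ on the critical line, of
multiplicity $m$, and let $\Delta$ be the disc $|s-s_0|<1$. Implied constants may depend
on $k$ and $s_0$, but depend on $n$ only where shown.

Put $\ell=\log n$ and
$$
V_n(s)=\sum_{a\le n}\frac{\mu(a)}{a^s}\left(1-\frac{\log a}{\ell}\right)^k,\qquad
U_n(s)=\left(1+\frac1\ell\frac{d}{ds}\right)^k\frac1{\zeta(s)} .
$$
For $\sigma>1$, $U_n$ is given by the same sum as $V_n$, extended over all $a$. Consider
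\begin{align}
h_n(s)&:=n^{s-\frac12}\zeta(s)^{k+1}\bigl(U_n(s)-V_n(s)\bigr)\label{h1}\\
&\phantom{:}=n^{s-\frac12}\Bigl(\zeta(s)^k\bigl(1-\zeta(s)V_n(s)\bigr)
+\sum_{j=1}^k\binom kj\ell^{-j}Q_j(s)\Bigr),\label{h2}
\end{align}
where $Q_j=\zeta^{k+1}(1/\zeta)^{(j)}$ is a homogeneous polynomial of degree $k$ in
$\zeta$ and its derivatives. Thus $h_n$ is holomorphic except for a pole of order at most
$k+1$ at $s=1$. We shall show that $h_n\to0$ on both sides of the critical line. We use
the fact that a function in the Hardy space $H^2$ of a half-plane is bounded, at distance
$y$ from the boundary, by $y^{-1/2}$ times its $L_2$ norm on the boundary.

\medskip
\textit{To the right.} Only terms with $a>n$ occur in $U_n-V_n$, so $h_n$ is bounded in
$\sigma\ge2$ for each $n$. In $\sigma\ge1/2$, away from $s=1$, the function $\zeta$ and its
derivatives are $O(|s|)$. Therefore
$$
h_n(s)\,(s-1)^{k+1}s^{-2k-3}
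$$
is holomorphic and $O_n(1/|s|)$ in $\sigma\ge1/2$, and so belongs to $H^2$ of that
half-plane. By (\ref{h2}) and (\ref{plancherel}) its norm on the critical line is
$O(\delta_n+1/\ell)$. Hence
\begin{equation}\label{right}
h_n(s)\ll(\delta_n+1/\ell)\,(\sigma-\tfrac12)^{-1/2},\qquad s\in\Delta,\ \sigma>\tfrac12 .
\end{equation}

\textit{To the left.} Only terms with $a\le n$ occur in $V_n$, so $n^{s-1/2}V_n(s)$ is
bounded in $\sigma\le1/2$ for each $n$. Therefore
$$
n^{s-\frac12}V_n(s)\,\zeta(1-s)\,\frac{s}{(1-s)^2}
$$
belongs to $H^2$ of the left half-plane. On the critical line its modulus is
$|\zeta(s)V_n(s)/s|$, so its norm is $O(1)$ by (\ref{plancherel}). The functional equation
shows that $\zeta(s)/\zeta(1-s)$ is bounded in $\Delta$. Since also $|n^{s-1/2}|\le1$ on
this side, (\ref{h2}) gives
\begin{equation}\label{left}
h_n(s)\ll(\tfrac12-\sigma)^{-1/2},\qquad s\in\Delta,\ \sigma<\tfrac12 .
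\end{equation}

\textit{Across the line.} By (\ref{right}) and (\ref{left}) the area integrals of $|h_n|$
over $\Delta$ are bounded. By the mean value property, the $h_n$ are then uniformly
bounded on compact subsets of $\Delta$. They tend to $0$ on the right half of $\Delta$, so
by Vitali's theorem they tend to $0$ locally uniformly on all of it.

Let $\mathcal C$ be a small circle about $s_0$ with no other zero of $\zeta$ on or inside
it. By (\ref{h1}), $n^{s-1/2}(U_n-V_n)\to0$ uniformly on $\mathcal C$. Now $V_n$ is entire,
and
$$
n^{s-\frac12}U_n(s)=\ell^{-k}\frac{d^k}{ds^k}\frac{n^{s-\frac12}}{\zeta(s)} .
$$
Multiplying by $(s-s_0)^k$ and integrating by parts $k$ times around $\mathcal C$, we find
$$
\ell^{-k}\Res_{s=s_0}\frac{n^{s-\frac12}}{\zeta(s)}\longrightarrow0 .
$$
The modulus of the residue is asymptotic to $m\,\ell^{m-1}/|\zeta^{(m)}(s_0)|$. Hence
$m-1<k$, that is, $m\le k$.

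For $k=0$ this is impossible, because $\zeta$ has nontrivial zeros. So
$\liminf\|F_n+\chi\|_\hilbert>0$. Since $F_n\to-\chi$ pointwise, a subsequence converging
in $\hilbert$ could have no other limit, and so there is none. \qed

\end{document}
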